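\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\A}{\mathscr A}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\DD}{\mathbb D}
\newcommand{\R}{\mathsf R}
\newcommand{\V}{\mathscr V}
\newcommand{\HH}{\mathscr H}
\newcommand{\os}{\overline{\mathrm{OS}}}
\newcommand{\pH}{{}^{\mathfrak p}\!H}
\newcommand{\pD}{{}^{\mathfrak p}\!D}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\codim}{codim}
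\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\begin{abstract}
We classify the components of dimension at least two of the second resonance
variety of an arbitrary complex hyperplane arrangement. They come from
pencils, from fibrations over surfaces with no $\C^*$-action, or from
hypersurfaces that a monomial map contracts to a point. The last kind has no
counterpart in degree one. We detect it in the matroid, as a tropical divisor
lying in a linear section of the Bergman fan. In each degree $p$, we also
describe resonance up to codimension $p$, in terms of the fibre dimensions of
monomial maps.
\end{abstract}

\title{The second resonance variety of a hyperplane arrangement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

Fix an essential central arrangement $\A$ in $\C^{d+1}$, with $d\ge2$, defined
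by linear forms $\ell_i$ for $i\in E$. Write $U$ for its complement in $\PP^d$.
The ring $H^\bullet(U,\C)$ is the reduced Orlik--Solomon algebra $\os=\os(\A)$,
which depends only on the matroid of $\A$. Its degree-one part is
\[
V=\Big\{w\in\C^E\colon \sum_i w_i=0\Big\},
\]
and we identify $w$ with the form $\sum_i w_i\dlog\ell_i$. Multiplication by
$w$ makes $\os$ into a cochain complex. The \emph{resonance varieties}
\[
\R^p=\{w\in V\colon H^p(\os,w)\ne0\}
\]
record where rank-one local systems near the trivial one have cohomology
\cite{ESV92,STV95}.

The variety $\R^1$ is understood through work of Arapura~\cite{Ar97},
Libgober--Yuzvinsky~\cite{LY00} and Falk--Yuzvinsky~\cite{FY07}. Its components
correspond to pencils of hypersurfaces with at least three completely
reducible members, and the matroid detects these pencils as multinets. Much
less is known for $p\geq2$. Cohen, Denham, Falk and Varchenko~\cite{CDFV12}
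studied the resonance that comes from vanishing products of one-forms.
Denham~\cite{De16} gave general bounds and examples, and Denham and
Udanshive~\cite{DU26} recently computed all degrees for Schubert matroids. We
refer to \cite{Su25} for a survey. To our knowledge, there has been no
description of the components, valid for all arrangements, in any degree
$p\ge2$.

We give such a description for $p=2$. An integer vector $w\in V$ defines a
unit $f_w=\prod_i\ell_i^{w_i}$ on $U$. A subspace $L\subseteq V$ is
\emph{rational} if it is spanned by integer vectors. In that case the units
$f_w$, for $w\in L\cap\Z^E$, are the coordinates of a \emph{monomial map}
\[
a_L\colon U\to T_L:=\Hom(L\cap\Z^E,\C^*).
\]
The \emph{rank} of $L$ is $\rk L:=\dim a_L(U)$. It can be read from the
matroid (\S\ref{ss:res}).

\begin{definition}\label{def:main}
For an irreducible hypersurface $W\subset U$, let $L_W\subseteq V$ consist of
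the forms whose pullback to the smooth locus of $W$ is zero.

For a subspace $L$ which is maximal among rational subspaces of rank $2$, let
$U\to S_L\to T_L$ be the factorization of $a_L$ in which $S_L$ is a normal
affine surface, the first map is dominant with irreducible general fibre, and
the second map is finite.
\end{definition}

\begin{theorem}\label{thm:main}
Each of the following subspaces is contained in $\R^2$:
\begin{enumerate}
\item[(P)] a component of $\R^1$;
\item[(S)] a maximal rational subspace $L$ of rank $2$ for which $S_L$ has no
nontrivial $\C^*$-action;
\item[(D)] a subspace $L_W$ of rank at least $2$.
\end{enumerate}
Conversely, every irreducible component of $\R^2$ of dimension at least $2$ is
one of these subspaces.
\end{theorem}

Family (S) is the expected analogue of a pencil, with a surface in place of a
hyperbolic curve. Family (D) is of a different nature, since it need not
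involve any vanishing product of one-forms. It accounts for all components of
rank at least $3$, and for those we find both the cohomology and the
combinatorial structure that takes the place of a multinet.

The \emph{rational hull} of $w$ is the smallest rational subspace containing
it. An \emph{effective tropical divisor} is a nonempty rational fan of pure
dimension $d-1$, contained in the Bergman fan of $\A$, with positive weights
that satisfy the balancing condition. We regard $w$ as a linear function on
the ambient space $\RR^E/\RR(1,\dots,1)$ of the Bergman fan.

\begin{theorem}\label{thm:divisors}
Suppose the rational hull of $w\in V$ has rank at least $3$.
\begin{enumerate}
\item There are only finitely many irreducible hypersurfaces $W\subset U$ with
$w\in L_W$. If $g_1,\dots,g_N$ are their reduced equations and $i\in E$ is any
element, then the forms
\[
w\wedge\dlog\big(g_j/\ell_i^{\deg g_j}\big),\qquad 1\le j\le N,
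\]
lie in $\os^2$, and their classes are a basis of $H^2(\os,w)$.
\item We have $w\in\R^2$ if and only if $w$ vanishes on some effective tropical
divisor.
\end{enumerate}
\end{theorem}

Thus a tropical divisor in the matroid forces the existence of a hypersurface
in every realization, much as a multinet forces the existence of a pencil.

Part of the argument works in every degree. For a rational subspace $L$ and an
irreducible closed subvariety $W\subseteq U$ of any dimension, let
\[
\delta_L(W)=2\codim W+\dim a_L(W),\qquad \delta(L)=\min_W\delta_L(W).
\]
The number $d-\delta(L)$ is the defect of semismallness of $a_L$. Call $L$
\emph{primitive} if the minimum is attained by some $W$ for which
$\overline{a_L(W)}$ has finite stabilizer in $T_L$.

\begin{theorem}\label{thm:all}
Every primitive subspace $L$ lies in $\R^{\delta(L)}$. Every component $L$ of
$\R^p$ contains a primitive subspace $L'$ with $\delta(L')+\codim_LL'\le p$.
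Moreover, for every rational subspace $L$,
\begin{equation}\label{eq:depth}
\delta(L)=\min_{0\le p\le d}\big(p+\codim_L(L\cap\R^p)\big).
\end{equation}
In particular, the matroid determines the defect of semismallness of each
monomial map.
\end{theorem}

Our main tool is the theory of perverse sheaves on tori, due to Gabber and
Loeser~\cite{GL96}. The link between jump loci and the defect of semismallness
comes from Popa and Schnell~\cite{PS13} for abelian varieties, and from Liu,
Maxim and Wang~\cite{LMW21} for semi-abelian varieties. Theorem~\ref{thm:all}
adapts their ideas to the maps $a_L$, which need not be proper.

All of our results concern complex arrangements and complex coefficients. For
one-dimensional components of $\R^2$ we obtain only a topological criterion
(Proposition~\ref{prop:lines}), not a classification.

\section{Monomial maps}

\subsection{Resonance}\label{ss:res}
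We will use the following known facts.

\begin{proposition}\label{prop:known}\
\begin{enumerate}
\item The algebra $\os$ consists of all the logarithmic forms on $U$
\textup{\cite{Del71,OT92}}.
\item For all $p$ and $k$, the set $\{w\colon\dim H^p(\os,w)\ge k\}$ is a
finite union of rational subspaces \textup{\cite{CO00,Li02,DPS09}}.
\item $\R^p\subseteq\R^{p+1}$ for $p<d$ \textup{\cite{EPY03}}.
\item For $w$ near $0$, the complex $(\os,w)$ computes the cohomology of the
local system of horizontal sections of $d+w$ \textup{\cite{ESV92,STV95}}.
\end{enumerate}
\end{proposition}

By (2), the dimension of $H^p(\os,w)$ depends only on the rational hull $L$ of
$w$, and it is the minimum value taken on $L$. We denote it by $h^p(L)$. Thus
$L\subseteq\R^p$ if and only if $h^p(L)>0$.

By the Jacobian criterion, $\rk L$ is the largest $s$ for which
$\bigwedge^sL\to\os^s$ is nonzero. It is also the dimension of the image of the
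Bergman fan in the dual space of $L$; see \cite{CDFV12}. Explicitly, $\rk L$ is
the largest $s$ for which there is a chain of flats $F_1\subset\dots\subset F_s$
such that the functionals $w\mapsto\sum_{i\in F_j}w_i$ are independent on $L$.
A subspace of rank $1$ and dimension at least $2$ has zero products, so it lies
in $\R^1$.

Logarithmic forms inject into cohomology \cite{Del71}. Hence $L_W$ is the
kernel of the restriction from $H^1(U)$ to the smooth locus of $W$, and it is
rational. A rational subspace $L$ lies in $L_W$ exactly when $a_L(W)$ is a
point. We then say that $a_L$ \emph{contracts} $W$.

\subsection{Perverse sheaves on tori}
We follow the conventions of \cite{BBD82}, with complex coefficients. We write
$\DD$ for Verdier duality, and $\IC(Y,\V)$ for the intersection complex of a
local system $\V$ on a dense open subset of $Y$.

\begin{theorem}[\cite{GL96,LMW21}]\label{thm:GL}
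Let $P$ be a perverse sheaf on an algebraic torus $T$.
\begin{enumerate}
\item For all rank-one local systems $\rho$ in a dense Zariski-open subset of
the character torus, $H^j(T,P\otimes\rho)=0$ for $j\neq0$. In particular,
$\chi(P):=\chi(T,P)\ge0$.
\item If $P$ is simple and $\chi(P)=0$, then there is a one-dimensional
subtorus $G$ such that $P\cong\rho\otimes\pi^*P'[1]$, where
$\pi\colon T\to T/G$, the sheaf $P'$ is perverse, and $\rho$ is a rank-one
local system.
\end{enumerate}
\end{theorem}

If $P=\IC(Y,\V)$ in (2), then $Y$ is stable under $G$, and $\V$ extends to a
local system on a $G$-stable dense open subset of the smooth locus of $Y$.

For a rational subspace $L$, let $P^p_L:=\pH^p(Ra_{L*}\C_U)$.

\begin{proposition}\label{prop:chi}
We have $h^p(L)=\chi(P_L^p)$. Consequently $L\subseteq\R^p$ if and only if some
composition factor of $P^p_L$ has positive Euler characteristic.
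\end{proposition}

\begin{proof}
By Proposition~\ref{prop:known}(4), $h^p(L)=\dim H^p(U,a_L^*\rho)$ for a
general $\rho$ near the trivial local system on $T_L$. The spectral sequence
\[
H^j(T_L,P_L^p\otimes\rho)\Longrightarrow H^{p+j}(U,a_L^*\rho)
\]
is concentrated in $j=0$, by Theorem~\ref{thm:GL}(1). Twisting by $\rho$ does
not change Euler characteristics, which gives the formula. The last assertion
holds because $\chi$ is additive and nonnegative.
\end{proof}

\section{Resonance in all degrees}

\subsection{The lowest perverse cohomology}
Let $a\colon X\to Z$ be a morphism, where $X$ is smooth and irreducible of
dimension $d$. Put $P^j=\pH^j(Ra_*\C_X)$. Fix an integer $p$ such that
\begin{equation}\label{eq:bound}
2\codim W+\dim a(W)\ge p
\end{equation}
for all irreducible closed $W\subseteq X$. Let $Y\subseteq Z$ be irreducible
and closed, of dimension $s$. The irreducible components of $a^{-1}(y)$ of
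dimension $d-(p+s)/2$ form a basis for the stalk at $y$ of a local system
$\V_Y$, defined on a dense open subset of $Y$. It is nonzero exactly when $Y$
is the closure of $a(W)$ for some $W$ that gives equality in \eqref{eq:bound}.

\begin{lemma}\label{lem:lowest}
We have $P^j=0$ for $j<p$. For each $Y$, the sheaf $\HH^{-s}(\DD P^p)$ agrees
with $\V_Y$ on a dense open subset of $Y$. Every simple summand of
$\IC(Y,\V_Y)$ is a composition factor of $P^p$.
\end{lemma}

\begin{proof}
Since $X$ is smooth, the dual of $Ra_*\C_X$ is $K=Ra_!\C_X[2d]$. Its stalks are
$\HH^j(K)_y=H_c^{j+2d}(a^{-1}(y))$. Let $y$ be a general point of $Y$. A
component of $a^{-1}(y)$ of dimension $e$ lies in an irreducible $W$ of
dimension $s+e$ that dominates $Y$. Then \eqref{eq:bound} gives
$2e\le 2d-p-s$. It follows that
\[
\HH^j(K)_y=0\ \text{ for } j>-p-s,\qquad \HH^{-p-s}(K)_y=(\V_Y)_y.
\]
The vanishing says that $K\in\pD^{\le-p}$, which is dual to the first
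assertion. The top perverse cohomology $\pH^{-p}(K)$ is $\DD P^p$. The part of
$K$ in lower perverse degrees has no stalk cohomology at $y$ in degrees
$\ge -p-s$. Hence $\HH^{-s}(\DD P^p)_y=\HH^{-p-s}(K)_y$, which is the second
assertion.

On a suitable open subset of $Z$ that meets $Y$, the perverse sheaf $\DD P^p$
therefore surjects onto $\V_Y[s]$ \cite[1.4.17]{BBD82}. The local system $\V_Y$
comes from a permutation representation, so it is semisimple and self-dual.
The last assertion follows.
\end{proof}

\begin{corollary}\label{cor:sky}
Suppose $\dim a(X)\ge3$. Then $P^j=0$ for $j<2$, and $P^2$ has finite support.
The dimension of its stalk at $y$ is the number of prime divisors of $X$
contained in $a^{-1}(y)$.
\end{corollary}

\begin{proof}
Condition \eqref{eq:bound} holds for $p=2$, with equality exactly when $W$ is a
divisor and $a(W)$ is a point. So $\V_Y=0$ whenever $\dim Y>0$. If $Y$ is an
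$s$-dimensional component of the support of a perverse sheaf, then $\HH^{-s}$
is generically nonzero on $Y$. Now apply Lemma~\ref{lem:lowest}.
\end{proof}

\subsection{Primitive subspaces}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Suppose $L$ is primitive, and let $W$ be as in the definition. Put
$p=\delta(L)$ and $Y=\overline{a_L(W)}$. Then $\V_Y$ is a nonzero permutation
local system, so it has a trivial summand. By Lemma~\ref{lem:lowest},
$\IC(Y,\C)$ is a composition factor of $P^p_L$. Since $Y$ has finite
stabilizer, Theorem~\ref{thm:GL}(2) gives $\chi(\IC(Y,\C))>0$. Thus
$L\subseteq\R^p$.

Next, if $L'\subseteq L$ are any rational subspaces, the projection
$T_L\to T_{L'}$ has fibres of dimension $\codim_LL'$. Hence
\begin{equation}\label{eq:sub}
\delta(L)\le\delta(L')+\codim_LL'.
\end{equation}
Given $L$, choose $W$ attaining $\delta(L)$. Let $G$ be the identity component
of the stabilizer of $Y=\overline{a_L(W)}$, and define $L'\subseteq L$ by
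$T_{L'}=T_L/G$. Then $\overline{a_{L'}(W)}=Y/G$ has finite stabilizer, and
$\delta_{L'}(W)=\delta(L)-\codim_LL'$. By \eqref{eq:sub}, $W$ attains
$\delta(L')$. So $L'$ is primitive, and equality holds in \eqref{eq:sub}.

By Lemma~\ref{lem:lowest} and Proposition~\ref{prop:chi}, a rational subspace
$L\subseteq\R^p$ has $\delta(L)\le p$. Together with the previous paragraph,
this proves the second assertion.

Finally, $L\cap\R^p$ is a union of rational subspaces $L''$, each with
$\delta(L'')\le p$. Applying \eqref{eq:sub} to these gives the inequality
$\le$ in \eqref{eq:depth}. The primitive subspace $L'$ constructed above lies
in $L\cap\R^{\delta(L')}$, which gives the reverse inequality.
\end{proof}

\begin{example}\label{ex:spike}
Take $n\ge2c\geq 2$, and let $y_1,\dots,y_n$ be general linear forms on
$\C^c$. In $\C^n\times\C^c$, consider the $2n$ hyperplanes $x_i=0$ and
$x_i+y_i=0$. Let $L$ be spanned by the forms $\dlog(1+y_i/x_i)$. Here
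$d=n+c-1$.

The linear subspace $\Lambda=\{y=0\}$ has codimension $c$ and maps to a point,
so $\delta_L(\Lambda)=2c$. The other fibres of $a_L$ have dimension at most
$c-1$, so any $W\not\subseteq\Lambda$ has $\delta_L(W)\geq n$. Hence $L$ is
primitive, with $\delta(L)=2c$. A general $w\in L$ lies in $\R^{2c}$, and in no
$\R^p$ with $p<2c$. Note that $\rk L=\dim L=n$, so no product of independent
forms in $L$ vanishes.
\end{example}

\section{Resonance in degree two}

\subsection{Contracted hypersurfaces}

\begin{proposition}\label{prop:D}
If $\rk L_W\ge2$, then $L_W\subseteq\R^2$.
\end{proposition}

\begin{proof}
Let $L=L_W$. We have $\delta_L(U)=\rk L\geq2$, and every proper subvariety has
$\delta_L\ge2$ as well. The value $2$ is attained by $W$, whose image is a
point. So $L$ is primitive with $\delta(L)=2$, and Theorem~\ref{thm:all}
applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:divisors}(1)]
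Let $L$ be the rational hull of $w$. Since $L_W$ is rational, $w\in L_W$ if and
only if $a_L$ contracts $W$. By Corollary~\ref{cor:sky} and
Proposition~\ref{prop:chi}, the number $N$ of such $W$ is finite and equals
$h^2(L)=\dim H^2(\os,w)$.

Put $W_j=\{g_j=0\}$ and $\theta_j=\dlog(g_j/\ell_i^{\deg g_j})$. On a normal
crossings compactification of $U$, the form $w\wedge\theta_j$ has at most a
logarithmic pole at the generic point of each divisor. Its residue along $W_j$
is $\pm w|_{W_j}=0$, so it has no pole there. The sheaf of logarithmic
$2$-forms is locally free, so $w\wedge\theta_j$ is a logarithmic form on $U$.
By Proposition~\ref{prop:known}(1) it lies in $\os^2$, and it is clearly a
cocycle.

It remains to check independence. Suppose $\sum_jc_j\,w\wedge\theta_j=w\wedge v$
with $v\in V$. Then $\sum_jc_j\theta_j-v=hw$ for a rational function $h$. Both
$w$ and $hw$ are closed, so $dh\wedge w=0$. If $h$ were not constant, $w$ would
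vanish on infinitely many level sets of $h$, contrary to the finiteness of $N$.
So $h$ is constant, and taking the residue along $W_j$ gives $c_j=0$.
\end{proof}

\begin{example}\label{ex:K2n}
Take $c=1$ and $n\geq3$ in Example~\ref{ex:spike}. The matroid is that of the
complete bipartite graph $K_{2,n}$. The map $a_L$ is injective away from the
hyperplane $W=\{y=0\}$, and $L=L_W$. For general $w\in L$, the group
$H^2(\os,w)$ is one-dimensional, spanned by $w\wedge\dlog(y/x_1)$.

A larger rational subspace in $\R^2$ would have rank at least $3$, so it would
contract a hypersurface, which could only be $W$. Therefore $L$ is a component
of $\R^2$. It involves every hyperplane of an arrangement of rank $n+1$. By
contrast, a component of $\R^1$ is always supported on a subarrangement of rank
at most $5$ \cite{PY08}.
\end{example}

\begin{example}
The hypersurface need not be linear. Let $u_1,u_2,u_3$ be pairwise independent
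linear forms on $\C^2$. The nine forms $\ell_{ij}=u_i\otimes u_j$ define planes
in $\PP^3=\PP(\C^2\otimes\C^2)$. On the Segre quadric $W$ we have
$\ell_{ij}(s\otimes t)=u_i(s)u_j(t)$. So $L_W$ is the four-dimensional space of
matrices $(w_{ij})$ whose rows and columns sum to zero. The chain of flats
$\{11\}\subset\{11,22\}\subset\{11,22,33\}$ shows that $\rk L_W=3$, and
$L_W\subseteq\R^2$.
\end{example}

\subsection{Surfaces}
Let $L$ have rank $2$. Let $\mathbb K$ be the algebraic closure in $\C(U)$ of
the function field of $\overline{a_L(U)}$. The integer vectors $w$ with
$f_w\in\mathbb K$ span a subspace $\widehat L$, which is the unique maximal
rational subspace of rank $2$ containing $L$. The surface $S=S_{\widehat L}$ is
the normalization of $Y=\overline{a_{\widehat L}(U)}$ in $\mathbb K$. We write
\[
U\xrightarrow{\ f\ }S\xrightarrow{\ q\ }Y\subseteq T_{\widehat L}.
\]
Every unit on $U$ is a constant multiple of some $f_w$. Consequently, a unit on
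$U$ that lies in $\mathbb K$ is a unit on $S$.

\begin{proposition}\label{prop:S}
If $S$ has no nontrivial $\C^*$-action, then $\widehat L\subseteq\R^2$.
\end{proposition}

\begin{proof}
Write $T=T_{\widehat L}$. Condition \eqref{eq:bound} holds for
$a_{\widehat L}$ with $p=2$, and $\V_Y$ is the permutation local system of the
finite map $q$. Let $\V_1,\dots,\V_m$ be its simple summands.

Suppose $\widehat L\not\subseteq\R^2$. Then $\chi(\IC(Y,\V_j))=0$ for all $j$,
by Lemma~\ref{lem:lowest} and Proposition~\ref{prop:chi}. By
Theorem~\ref{thm:GL}(2), there are one-dimensional subtori $G_j$ that stabilize
$Y$, such that $\V_j$ extends over a $G_j$-stable dense open set. We claim that
one subtorus $G$ works for all $j$.

No nontrivial character of $T$ is constant on $Y$. So if $Y\neq T$, its
stabilizer has dimension one, and all the $G_j$ coincide.

Suppose then that $Y=T$. Each $\V_j$ is ramified only along cosets of $G_j$, so
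every component of the branch curve of $q$ is a coset. The monodromy group acts
transitively on a general fibre $\Omega$ of $q$. For a one-dimensional subtorus
$G$, let $N_G$ be the normal subgroup generated by the meridians of those
branch components which are cosets of $G$. If $G\ne G'$, then each $\V_j$ is
fixed pointwise by $N_G$ or by $N_{G'}$. Hence
\[
(1-g)(1-g')=0\quad\text{on }\C^\Omega,\qquad\text{for all } g\in N_G,\
g'\in N_{G'}.
\]
For $x\in\Omega$ this reads $x+gg'x=gx+g'x$, so $gx=x$ or $g'x=x$. It follows
that one of $N_G$ and $N_{G'}$ fixes $x$. A normal subgroup of a transitive
permutation group that fixes a point is trivial. So all branch components are
cosets of a single $G$. Removing finitely many points from a smooth surface
does not change its fundamental group, so $\V_Y$ extends over the complement of
these cosets. This proves the claim.

Thus $q$ is \'etale over a smooth, $G$-stable, dense open subset
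$Y^\circ\subseteq Y$. After composing with an isogeny $\C^*\to G$ of
sufficiently divisible degree, the loop around an orbit has trivial monodromy.
The action then lifts to $q^{-1}(Y^\circ)$. It extends to $S$, because $S$ is
the normalization of $Y$ in $\mathbb K$. This contradicts the hypothesis.
\end{proof}

For the converse direction, we need to know that no part of $S$ is lost.

\begin{lemma}\label{lem:seifert}
Suppose $S$ has a nontrivial $\C^*$-action. Then $S$ is smooth, and its Euler
characteristic is zero. If, in addition, $f$ maps no divisor to a point, then
every irreducible curve in $S$ is dominated by a divisor of $U$.
\end{lemma}

\begin{proof}
Units on $S$ are homogeneous for the action. Since $q$ is finite, some unit $g$
has weight $m\ne0$. Let $S_1=g^{-1}(1)$. The action map $\C^*\times S_1\to S$
is the pullback along $g$ of $t\mapsto t^m$, so it is finite and \'etale. Hence
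$\C^*\times S_1$ is normal, $S_1$ is a smooth curve, and $S$ is smooth with
Euler characteristic zero.

The orbit space $\Gamma=S_1/\mu_m$ is a smooth affine curve. It is rational,
since $U$ dominates it. The generic fibre of $S\to\Gamma$ is the spectrum of a
Laurent polynomial ring over $\C(\Gamma)$, so every divisor on $S$ is linearly
equivalent to a combination of orbits. Each point of $\Gamma$ is a principal
divisor, so each orbit has a principal multiple. Therefore every irreducible
curve $B\subset S$ is the zero set of a regular function $b$.

If $f^*b$ had no zeros, it would be a unit on $U$ lying in $\mathbb K$, hence a
unit on $S$, which is absurd. So $f^{-1}(B)$ contains a prime divisor. This
divisor does not map to a point, so it dominates $B$.
\end{proof}

\begin{proposition}\label{prop:vanish}
If $S$ has a nontrivial $\C^*$-action and $a_L$ contracts no hypersurface, then
$h^2(L)=0$.
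\end{proposition}

\begin{proof}
Write $a_L=q_L\circ f$, where $q_L\colon S\to T_L$. The hypothesis implies that
$f$ maps no divisor to a point, so Lemma~\ref{lem:seifert} applies. If $q_L$
mapped a curve to a point, then $a_L$ would contract a divisor lying over that
curve. So $q_L$ is quasi-finite. It is also affine, and therefore $Rq_{L*}$ is
exact for the perverse $t$-structure \cite[4.1.3]{BBD82}.

Let $Q$ be the cone of $\C_S\to Rf_*\C_U$. We claim that $Q\in\pD^{\ge3}$. This
means that, for each irreducible closed $i\colon B\hookrightarrow S$, we have
$\HH^k(i^!Q)=0$ at a general point of $B$ for $k<3-\dim B$. There are three
cases.

If $B=S$, the vanishing holds because the general fibre of $f$ is connected.

If $B$ is a curve, then $i^!\C_S$ and $i^!Rf_*\C_U$ generically have no
cohomology in degrees below $2$. In degree $2$, the map between them sends the
class of $B$ to the class of the divisor $f^*B$. This is injective, since
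$f^*B$ dominates $B$. Hence $\HH^k(i^!Q)=0$ for $k\le1$.

If $B$ is a point, then $f^{-1}(B)$ has codimension at least $2$ in $U$. Both
$U$ and $S$ are smooth, so $i^!\C_S$ and $i^!Rf_*\C_U$ have no cohomology in
degrees below $4$. Hence $\HH^k(i^!Q)=0$ for $k\le2$.

This proves the claim. It follows that $\pH^2(Rf_*\C_U)=\C_S[2]$, and so
$P^2_L=Rq_{L*}\C_S[2]$. By Proposition~\ref{prop:chi}, $h^2(L)$ is the Euler
characteristic of $S$, which is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The three families lie in $\R^2$ by Propositions~\ref{prop:known}(3),
\ref{prop:S} and~\ref{prop:D}, respectively. Let $L$ be a component of $\R^2$
of dimension at least $2$. It is a rational subspace. By maximality, it is
enough to show that $L$ is contained in a member of one of the families.

If $\rk L=1$, then $L$ lies in a component of $\R^1$. If $\rk L\geq2$ and $a_L$
contracts a hypersurface $W$, then $L\subseteq L_W$, and $L_W$ belongs to (D).
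By Corollary~\ref{cor:sky} and Proposition~\ref{prop:chi}, this always happens
when $\rk L\ge3$.

In the remaining case, $\rk L=2$ and $a_L$ contracts no hypersurface. Since
$h^2(L)>0$, Proposition~\ref{prop:vanish} shows that $S_{\widehat L}$ has no
nontrivial $\C^*$-action. So $\widehat L$ belongs to (S).
\end{proof}

The condition in (S) is often visible directly in the matroid.

\begin{corollary}\label{cor:nohyp}
A maximal rational subspace $L$ of rank $2$ lies in $\R^2$ if no rational
hyperplane of $L$ has rank $1$.
\end{corollary}

\begin{proof}
Under a nontrivial $\C^*$-action on $S_L$, the units of weight zero span a
rational hyperplane of $L$. They are functions on the curve $\Gamma$, so this
hyperplane has rank $1$.
\end{proof}

\begin{example}
The last example of \cite{DU26} is a matroid of rank $4$ with two disjoint
three-point lines. It has resonance in degree $2$ that their convolution
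formula does not predict. The two local components of $\R^1$ span a subspace
$L$ of rank $2$, for which $S_L$ is a product of two thrice-punctured lines. So
this resonance is of type (S). The formula of \cite{DU26} also fails for
Example~\ref{ex:K2n}, where the resonance is of type (D).
\end{example}

\section{Tropical divisors}

It remains to prove Theorem~\ref{thm:divisors}(2). We need a form of the Hodge
index theorem in the spirit of Luo~\cite{Lu90}.

\begin{lemma}\label{lem:kernel}
Let $a\colon X\to Z$ be a morphism of projective varieties, with $X$ smooth and
irreducible and $\dim a(X)\ge3$. Let $\eta$ be the pullback of an ample class.
If $\gamma\in H^2(X,\RR)$ and $\gamma\eta=0$, then $\gamma$ is a real linear
combination of prime divisors that $a$ maps to points.
\end{lemma}

\begin{proof}
We use two facts about $P^j=\pH^j(Ra_*\C_X)$ from \cite[\S2.1]{dCM05}. The
perverse spectral sequence degenerates, and
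$\eta^k\colon H^{-k}(Z,P^j)\to H^k(Z,P^j)$ is an isomorphism for $k\geq0$.

By Corollary~\ref{cor:sky}, $H^2(X,\C)$ has an increasing filtration with
graded pieces $H^{2-j}(Z,P^j)$, for $j\ge2$. Multiplication by $\eta$ respects
the perverse filtrations, and it is injective on each piece with $j\ge3$. So
$\gamma$ lies in the image of $H^0(Z,P^2)$.

The sheaf $P^2$ has finite support, and it is the lowest perverse cohomology.
Its stalk at $y$ is therefore $H^2_{a^{-1}(y)}(X)$. This group is spanned by
the classes of the prime divisors in $a^{-1}(y)$. These classes are real, so
the coefficients can be taken to be real.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:divisors}(2)]
Let $L$ be the rational hull of $w$, and let
$L^\perp\subseteq\RR^E/\RR(1,\dots,1)$ be its annihilator. A rational fan lies
in the zero set of $w$ if and only if it lies in $L^\perp$. By part (1), we
must show that $a_L$ contracts a hypersurface if and only if $L^\perp$ contains
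an effective tropical divisor.

If $a_L$ contracts $W$, then the tropicalization of $W$ is an effective
tropical divisor \cite[Ch.~3]{MS15}. It lies in $L^\perp$, because $f_v$ is
constant on $W$ for each integer vector $v\in L$.

Conversely, let $C\subseteq L^\perp$ be an effective tropical divisor.

\smallskip
\emph{A compactification.}
Choose a projective toric compactification $Z$ of $T_L$. By repeated stellar
subdivision of the Bergman fan \cite{DP85}, we obtain a unimodular fan $\Sigma$
with two properties: $C$ is supported on a subfan, and the projection to the
dual of $L$ sends each cone into a cone of the fan of $Z$. The fan $\Sigma$ is
a subfan of a projective fan.

The corresponding compactification $X$ of $U$ is an iterated blow-up of the
maximal wonderful model along boundary strata. It is smooth and projective,
with a closed stratum $X_\sigma$ of codimension $\dim\sigma$ for each
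$\sigma\in\Sigma$. The map $a_L$ extends to $a\colon X\to Z$. The cohomology
ring of $X$ is the Chow ring of $\Sigma$: this is due to Feichtner and
Yuzvinsky~\cite{FY04} for the wonderful model, and it persists by the blow-up
formula.

The balancing condition and Poincar\'e duality now give a class
$\gamma\in H^2(X,\RR)$ with the following property. For each $(d-1)$-cone
$\tau$, the number $\gamma\cdot X_\tau$ is the weight of $C$ on $\tau$. These
numbers are nonnegative and not all zero, and they vanish unless
$\tau\subseteq L^\perp$.

\smallskip
\emph{The class $\gamma$ is supported on contracted divisors.}
Let $\eta$ be the pullback of an ample toric divisor on $Z$. It is given by a
piecewise linear function on $\Sigma$ that vanishes on $L^\perp$. So $\eta$ is
a combination of divisors $X_\rho$ with $\rho\not\subseteq L^\perp$. For such a
ray, any class in $X_\rho\cdot H^{2d-4}(X)$ is a combination of curves $X_\tau$
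with $\tau\supseteq\rho$, and $\gamma$ vanishes on all of these. Hence
$\gamma\eta=0$. By Lemma~\ref{lem:kernel}, $\gamma$ is a combination of prime
divisors that $a$ maps to points.

\smallskip
\emph{One of these divisors meets $U$.}
Suppose not. Then $\gamma=A-B$, where $A$ and $B$ are effective real
combinations of boundary divisors mapped to points, with no common component.

Let $H$ be the ample class given by a strictly convex function on $\Sigma$. For
each $\sigma$, this function can be normalized to vanish on $\sigma$ and to be
positive on the other rays of its star. So $H\cdot X_\sigma$ is a positive
combination of all the codimension-one strata of $X_\sigma$. Iterating, we get
\begin{equation}\label{eq:pos}
\gamma\cdot H^{d-1}>0,\qquad \gamma\cdot X_\rho\cdot H^{d-2}\ge0
\quad\text{for every ray }\rho.
\end{equation}
It follows that
\[
A^2\cdot H^{d-2}=\gamma\cdot A\cdot H^{d-2}+A\cdot B\cdot H^{d-2}\ge0 .
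\]
On the other hand, $A\cdot\eta=0$ and $\eta^2\cdot H^{d-2}>0$. By the Hodge
index theorem, $A$ is numerically trivial. Since $A$ is effective, $A=0$. Then
$\gamma\cdot H^{d-1}=-B\cdot H^{d-1}\le0$, which contradicts \eqref{eq:pos}.
Therefore $a_L$ contracts a hypersurface of $U$.
\end{proof}

\begin{corollary}
The components of $\R^2$ of rank at least $3$ are the maximal members of the
family of subspaces
\[
C^\perp=\{w\in V\colon w|_C=0\},
\]
where $C$ ranges over the effective tropical divisors with $\rk C^\perp\ge3$.
\end{corollary}

\begin{proof}
Each $C^\perp$ is rational. By Theorem~\ref{thm:divisors}(2), a rational
subspace of rank at least $3$ lies in $\R^2$ if and only if it lies in some
$C^\perp$.
\end{proof}

\section{Further directions}

Theorem~\ref{thm:main} leaves out the one-dimensional components of $\R^2$.
Each of these is spanned by a primitive integer vector, and for such vectors
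there is an exact criterion in terms of vanishing cycles. The formula is a
standard one, and we include it to complete the picture.

\begin{proposition}\label{prop:lines}
Let $w\in V$ be a primitive integer vector. For $t\in\C^*$, let $D_t$ be a small
disc about $t$, and choose $t'\in D_t\setminus\{t\}$. Then
\[
\dim H^p(\os,w)=\sum_{t\in\C^*}\dim H^p\big(f_w^{-1}(D_t),\,f_w^{-1}(t')\big).
\]
\end{proposition}

\begin{proof}
For a perverse sheaf $P$ on $\C^*$, the group $H^j(D_t,t';P)$ vanishes for
$j\ne0$. Since $\C^*$ has Euler characteristic zero, the dimensions of these
groups for $j=0$ add up to $\chi(P)$. Apply this to the perverse cohomology
sheaves of $Rf_{w*}\C_U$, and use Proposition~\ref{prop:chi}.
\end{proof}

\begin{question}
If $\C w$ is a component of $\R^2$, must $f_w$ have a reducible fibre?
\end{question}

The same method gives information about local systems away from the identity.

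\begin{remark}
Let $\rho_0$ be any rank-one local system on $U$. The top compactly supported
cohomology of an irreducible variety with coefficients in $\rho_0^{-1}$ is
one-dimensional if $\rho_0$ is trivial on the smooth locus, and is zero
otherwise. So the proof of Corollary~\ref{cor:sky} applies with $\rho_0$ in
place of $\C_U$. If $\rk L\ge3$ and $\rho$ is a general local system on $T_L$,
it shows that $\dim H^2(U,\rho_0\otimes a_L^*\rho)$ is the number of
hypersurfaces contracted by $a_L$ on whose smooth locus $\rho_0$ is trivial.
\end{remark}

Our proofs use a realization throughout. However, the statements of
Theorem~\ref{thm:divisors}(2) and Corollary~\ref{cor:nohyp} make sense for any
matroid.

\begin{question}
Do these two results hold for matroids that are not realizable over $\C$?
\end{question}

Finally, in Example~\ref{ex:K2n} the rank is unbounded, but the contracted
hypersurface is a hyperplane. The theorem of Pereira and Yuzvinsky~\cite{PY08}
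suggests the following.

\begin{question}
Suppose $W$ is not a hyperplane and $\rk L_W\geq2$. Is $L_W$ supported on a
subarrangement whose rank is bounded by an absolute constant?
\end{question}

\end{document}
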